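# Haar integrals on quantum supergroups for all values of the parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheunert and Zhang proved that the function superalgebra of a classical Lie supergroup has a nonzero integral. They left the quantum case open, in particular for the orthosymplectic series. We determine exactly when a basic classical quantum supergroup, specialized at a nonzero element of an arbitrary field, has a nonzero integral. The integral comes from an explicit formula, valid more generally for doubles of Nichols algebras of diagonal type with finite root system. We also prove that the Scheunert–Zhang integral lifts to every flat deformation.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex Lie superalgebra. Suppose that $\mathfrak g_{\bar0}$ is reductive and that its center acts on $\mathfrak g_{\bar1}$ by diagonalizable traceless operators. The main theorem of Scheunert and Zhang [SZ2] says that the Hopf superalgebra of functions on the associated supergroup has a nonzero left integral.

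Their construction first integrates over the even subgroup. They point out in [SZ1, SZ2] that this method does not appear to work for quantum orthosymplectic supergroups, and they leave that problem open.

### Previously known results

To my knowledge, the strongest earlier results are the following.

* Masuoka, Shibata and Shimada [MSS] settled the undeformed algebraic case over any field: an affine algebraic supergroup has a nonzero integral if and only if its even subgroup does.
* Quantum integrals were constructed for $\mathrm{SL}_q(m|n)$ and $\mathrm{OSP}_q(2|2n)$ in [SZ1], for type $A$ in [Hai], and for $\mathrm{OSP}_q(1|2n)$ in [LZ]. For a formal parameter, Geer's theorem [Ge] relates the quantum representation theory to the classical one.
* For ordinary quantum groups at complex roots of unity, existence follows from [APW].
* Divided power forms of quantum supergroups were recently constructed by Angiono and Vay [AV] and, over $\mathbb Z[v^{\pm1}]$, by Finkelberg, Travkin, Wan and Yang [FTWY]. Their Frobenius extensions suggest another route to integrals at suitable complex roots of unity. We do not use these extensions.

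### New results

**Theorem 1.** *Let $\mathfrak g$ be $\mathfrak{gl}(m|n)$ with $m+n\ge3$, $\mathfrak{osp}(m|2n)$ with $m,n\geq 1$, $D(2,1;\alpha)$ with $\alpha$ rational, $F(4)$ or $G(3)$. Let $\Bbbk$ be any field and let $\zeta\in\Bbbk^\times$. Let $\mathcal A_\zeta$ be the Hopf superalgebra of matrix coefficients of all finite-dimensional weight modules of the divided power quantum supergroup of [FTWY], specialized at $v=\zeta$.*

*Then $\mathcal A_\zeta$ has a nonzero integral if and only if $\operatorname{char}\Bbbk=0$ or $\zeta$ is not a root of unity. The integral is then two-sided.*

Over $\mathbb C$, the integral thus exists for every $\zeta$, with no restriction on its order. Equivalently, the finite-dimensional weight modules have enough projectives.

Theorem 1 follows from two more general results, stated in Section 2. Theorem 3 gives a formula for the integral. By itself it solves the problem of [SZ1, SZ2] for every complex $q$ that is not a root of unity. Theorem 4 decides when an integral survives specialization.

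The next theorem extends the theorem of [SZ2], for all the Lie superalgebras it covers, to arbitrary quantizations.

**Theorem 2.** *Let $R$ be a discrete valuation ring with uniformizer $h$, and let $H$ be a Hopf superalgebra over $R$ that is free as an $R$-module. Every left integral on $H/hH$ is the reduction of a left integral $H\to R$. The same holds for topologically free formal deformations when $R$ is complete.*

*In particular, every such deformation of a function superalgebra with nonzero integral, as in [SZ2] or [MSS], has a nonzero integral specializing to the classical one.*

For the strange series $\mathfrak p(n)$ and $\mathfrak q(n)$ we obtain only Theorem 2, which does not address arbitrary numerical values of $q$.

### Method and credit

We replace integration over the even subgroup by an extremal projector at a typical weight. The key point for Theorem 1 is that its infinitely many coefficients have uniformly bounded denominators.

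The product formula for extremal projectors is due to Asherova, Smirnov and Tolstoy, and for quantum superalgebras to Khoroshkin and Tolstoy; see [T]. We prove it in the greater generality needed here. That proof adapts the intertwiner method of [EV] and the idea, from [HY], of deducing general statements from the root of unity case. The preprint [FTWY] is used only to supply the integral forms in Theorem 1.

## 2. Setting and general statements

Write $(n)_x=1+x+\dots+x^{n-1}$, $(n)_x!=(1)_x\cdots(n)_x$, and $(a;x)_n=\prod_{j=0}^{n-1}(1-ax^j)$.

We use two general facts. They apply to Hopf superalgebras by bosonization [SZ1, Theorem 1], [MSS, §3.1].

**(I1)** Left integrals on a Hopf algebra are unique up to a scalar.

**(I2)** If a Hopf algebra has a nonzero integral, then so do its Hopf subalgebras. Moreover, its injective comodules are projective, and its indecomposable injective comodules have bounded length [ACE, Theorems 1, 2 and 1.2].

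### 2.1. The algebras

Let $\mathbb K$ be a field. Let $Q$ be a free abelian group with finite basis $(\alpha_i)$, and let $X\supset Q$ be an abelian group. Fix a bimultiplicative map $\chi:Q\times X\to\mathbb K^\times$ that is symmetric on $Q\times Q$. Put $x_\gamma=\chi(\gamma,\gamma)$, and let $b_\gamma\le\infty$ be its multiplicative order.

The algebra $U$ is generated by a copy $\{K_\gamma\}$ of the group $Q$ and elements $E_i,F_i$ of degrees $\pm\alpha_i$. Its relations are
$$K_\gamma uK_\gamma^{-1}=\chi(\gamma,\deg u)\,u,\qquad [E_i,F_j]=\delta_{ij}(K_{\alpha_i}-K_{\alpha_i}^{-1}),$$
together with the Nichols relations. The latter are the radicals of the Drinfeld pairing between the free algebras on the $E_i$ and on the $F_i$. The entries of this pairing are universal Laurent polynomials in the $\chi(\alpha_i,\alpha_j)$. The $K_\gamma$ are group-like, and
$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=1\otimes F_i+F_i\otimes K_{\alpha_i}^{-1}.$$

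This is the algebra $U(\chi)$ of [H, HY] with $L_i=K_i^{-1}$. It has a triangular decomposition $U^-U^0U^+$. It has an automorphism $\omega$ exchanging $E_i,F_i$ and inverting $K_\gamma$. It also has an antiautomorphism exchanging $E_i,F_i$ and fixing $K_\gamma$, which defines contragredient modules.

A *weight module* is an $X$-graded module on whose $\mu$-component $K_\gamma$ acts by $\chi(\gamma,\mu)$. Equivalently, it is a unital module over the modified algebra $\dot U=\bigoplus_\mu U^-U^+1_\mu$. A weight vector is *singular* if all $E_i$ kill it. We write $M(\mu)$ for a Verma module and $L(\mu)$ for its simple quotient.

Let $\mathcal C$ be the category of finite-dimensional weight modules, and let $\mathcal O\subset\dot U^*$ be its Hopf algebra of matrix coefficients. A functional on $\mathcal O$ is the same as a family of linear operators $\Gamma_V$, $V\in\mathcal C$, commuting with all morphisms. It is a left integral if each $\Gamma_V$ takes values in the invariants. It is a right integral if each $\Gamma_V$ factors through the coinvariants.

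### 2.2. Reflections

A *frame* is a family $(\gamma_j,E_j,F_j)$ that gives a graded presentation of $U$ as above, with a basis $(\gamma_j)$ of $Q$ in place of $(\alpha_j)$. The $\gamma_j$ are its *simple roots*. Each frame has its own coproduct, triangular decomposition and Verma modules. It also has a character $\rho:Q\to\mathbb K^\times$, defined by $\rho(\gamma_j)=x_{\gamma_j}$. Unless stated otherwise, we use the initial frame.

Fix a frame and a simple root $\beta=\gamma_i$. Write $E=E_i$, $F=F_i$, $K=K_\beta$, $x=x_\beta$ and $b=b_\beta$. Then
$$[E,F^n]=(n)_xF^{n-1}(x^{1-n}K-K^{-1}),\qquad [E^n,F]=(n)_xE^{n-1}(K-x^{1-n}K^{-1}).\tag{1}$$
If $1<b<\infty$, then $E^b=F^b=0$.

For $j\ne i$, put $a=\chi(\beta,\gamma_j)$. Let $m=m_{ij}$ be the least $m\ge0$ with $(m+1)_x(1-x^ma^2)=0$. Define
$$E_{j,0}=E_j,\qquad E_{j,n+1}=EE_{j,n}-ax^nE_{j,n}E,$$
and define $F_{j,n}$ by the same recursion with $F$ in place of $E$.

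**(F1)** [H, Theorem 6.11] If all $m_{ij}$ exist, then $E_{j,m+1}=F_{j,m+1}=0$, and the following is again a frame, the *reflection at $\beta$*:
$$\gamma_i'=-\beta,\qquad E_i'=FK,\qquad F_i'=K^{-1}E,$$
$$\gamma'_j=\gamma_j+m\beta,\qquad E_j'=E_{j,m},\qquad F_j'=\frac{F_{j,m}}{(m)_x!\prod_{s=0}^{m-1}(x^sa^2-1)}.$$

From now on, frames are those obtained from the initial one by reflections. Their simple roots are called *roots*. **We assume throughout that all iterated reflections exist, that there are finitely many roots, and that $x_\beta\ne1$ for every root.** A root $\beta$ is *bounded* if $b_\beta<\infty$, and *unbounded* otherwise.

**(F2)** [HY, §2] In every frame, each root is positive or negative. Reflection at $\beta$ changes the set of positive roots only by replacing $\beta$ with $-\beta$.

Start from the initial frame and keep reflecting at simple roots that were initially positive, until none remains. We call the resulting sequence of frames $0,1,\dots,N$ a *gallery*. The reflecting roots $\beta_1,\dots,\beta_N$ enumerate the positive roots, and $\beta_1$ can be any $\alpha_i$. Let $e_k,f_k$ be the generators of frame $k-1$ attached to $\beta_k$.

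For $\mu\in X$, define the character $\xi_\mu=\rho\cdot\chi(\,\cdot\,,\mu)^2$ of $Q$. The Shapovalov determinant formula, which is the main result of [HY], gives:

**(F3)** The map $M(\mu)\to L(\mu)$ is injective in weight $\mu-\eta$ unless $\xi_\mu(\beta)=x_\beta^t$ for some positive root $\beta$ and some $0<t<b_\beta$ with $\eta-t\beta\in\sum_i\mathbb Z_{\ge0}\alpha_i$.

Call $\lambda$ *typical* if

* $\xi_\lambda(\beta)\in\{x_\beta,x_\beta^2,\dots\}$ for every positive unbounded root $\beta$;
* $\xi_\lambda(\beta)\notin\{x_\beta,\dots,x_\beta^{b_\beta-1}\}$ for every bounded root $\beta$.

The second condition is unchanged under $\beta\mapsto-\beta$.

### 2.3. Quantum supergroups

Let $\mathfrak g$ be as in Theorem 1, with weight lattice $\Lambda$. Let $\operatorname{char}\mathbb K=0$, and let $q\in\mathbb K^\times$ not be a root of unity. Take $X=\Lambda\oplus\mathbb Z/2$, embed the root lattice by $\gamma\mapsto(\gamma,|\gamma|)$, where $|\gamma|$ is the parity, and set
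$$\chi(\gamma,(\mu,\epsilon))=(-1)^{|\gamma|\epsilon}q^{(\gamma,\mu)}.$$
Our assumptions hold. The roots are the reduced roots of $\mathfrak g$, and the bounded ones are the isotropic ones; see [AA, HY].

Multiplying the negative and toral generators at odd simple roots by the parity operator identifies $\mathcal C$ with the category of finite-dimensional weight supermodules of $U_q(\mathfrak g)$. Thus $\mathcal O$ is the bosonization of the function superalgebra, and one has a nonzero integral exactly when the other does. A two-sided integral $\Gamma$ on $\mathcal O$ gives the two-sided integral $\Gamma_V+\Gamma_{\Pi V}$ on the superalgebra, where $\Pi$ reverses parity.

### 2.4. The formula

Fix a gallery and a weight $\lambda$. For a character $z$ of $Q$, put
$$B_k(z)=\sum_{0\le n<b_{\beta_k}}\frac{\chi(\beta_k,\lambda)^n\,x^{n(n+1)/2}}{(n)_x!\,(z(\beta_k)x;x)_n}\,f_k^ne_k^n1_\lambda,\qquad x=x_{\beta_k}.\tag{2}$$
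Only finitely many terms act on any $V\in\mathcal C$. If $\lambda$ is typical, no denominator vanishes at $z=\xi_\lambda$, and we set
$$\pi_\lambda=B_N(\xi_\lambda)\cdots B_1(\xi_\lambda).$$

**Theorem 3.** *Suppose $\mathbb K$ is not algebraic over a finite field. Then $\mathcal O$ has a nonzero two-sided integral.*

*More precisely, after enlarging $X$ if necessary, there is a typical weight. For any typical $\lambda$, the module $L(\lambda)$ is finite-dimensional and projective in $\mathcal C$. Let $w$ be its highest weight vector. Choose a basis $w_j=y_jw$ with $y_j\in U^-$ homogeneous, and put $t_j(u)=w_j^*(uw)$. Then the integral is*
$$\int a=\sum_j\rho(\deg y_j)\,(t_ja)(y_j\pi_\lambda).\tag{3}$$

By (I2), every Hopf subalgebra of $\mathcal O$ also has a nonzero integral. This covers $\mathrm{OSP}_q(m|2n)$ defined by the matrix coefficients of the vector representation.

### 2.5. Specialization

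A weight $\mu$ is *integral* if, for every unbounded root $\beta$, we have $\chi(\beta,\mu)^2=x_\beta^{\langle\mu,\beta^\vee\rangle}$ for some integer $\langle\mu,\beta^\vee\rangle$. Call $X$ *regular* if all its elements are integral and, for every root $\beta$, the group $\chi(\beta,X)$ contains an element of infinite order. The groups $X$ in §2.3 are regular.

Let $R$ be a discrete valuation ring with fraction field $\mathbb K$, uniformizer $h$ and residue field $\Bbbk$. Assume $\chi$ takes values in $R^\times$. A *Lusztig form* is an $R$-subalgebra $\dot U_R\subset\dot U$ with the following properties.

**(L1)** In every frame, $\dot U_R=\bigoplus_\mu U_R^-U_R^+1_\mu$. Here $U_R^\pm\subset U^\pm$ are graded $R$-submodules, equal to $R$ in degree zero, whose homogeneous components are lattices in those of $U^\pm$.

**(L2)** For every unbounded simple root $\beta$ of a frame, there is $c\in\mathbb K^\times$ such that the components of $U_R^\pm$ of degrees $\pm n\beta$ are spanned by
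$$E^{(n)}=\frac{(cE)^n}{(n)_x!},\qquad F^{(n)}=\frac{(c^{-1}F)^n}{(x;x)_n}.$$

**(L3)** The coproduct and antipode of the initial frame are defined over $R$.

Applying the antipode shows that also $\dot U_R=\bigoplus_\mu U_R^+U_R^-1_\mu$. Let $\mathcal O_\Bbbk$ be the Hopf algebra of matrix coefficients of all finite-dimensional unital modules over $\dot U_\Bbbk=\dot U_R\otimes_R\Bbbk$.

**Theorem 4.** *Let $X$ be regular and let $\dot U_R$ be a Lusztig form. Then $\mathcal O_\Bbbk$ has a nonzero integral if and only if either $\operatorname{char}\Bbbk=0$, or no $x_\beta$ with $\beta$ unbounded reduces to a root of unity in $\Bbbk$. The integral is then two-sided and is the reduction of a scalar multiple of (3).*

## 3. Typical weights

**Lemma 5.** *Let $\rho'$ be the character of the frame reflected at $\beta$.*

*(a) If $\beta$ is bounded, then $\rho'=\rho\,\chi(\cdot,\beta)^{2(b-1)}$. If $\beta$ is unbounded, then $\rho'=\rho\,\chi(\cdot,\beta)^{-2}$.*

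*(b) All elements of $Q$ are integral. For unbounded $\beta$, the map $s_\beta(\gamma)=\gamma-\langle\gamma,\beta^\vee\rangle\beta$ sends $\gamma_j$ to $\gamma_j'$, permutes the roots, and preserves $x_\gamma$. Moreover, $\rho(\beta)\in x_\beta^{\mathbb Z}$ in every frame.*

*Proof.* We have $\rho'(\beta)=x^{-1}$ and $\rho'(\gamma_j)=\rho(\gamma_j)a^{2m}x^{m^2+m}$. By the definition of $m$, either $a^2=x^{-m}$, or $b$ is finite and $m=b-1$. Substitution proves (a).

If $b=\infty$, then $a^2=x^{-m}$. Hence $\langle\gamma_j,\beta^\vee\rangle=-m$ and $s_\beta\gamma_j=\gamma'_j$. Direct substitution shows that $s_\beta$ preserves $x_\gamma$, and therefore also $\chi(\gamma,\delta)^2$. These values determine all the integers $m_{ij}$. So $s_\beta$ commutes with reflections of bases and permutes the roots.

Finally, $\rho(\beta)=x_\beta$ in a frame where $\beta$ is simple. By (a), each reflection multiplies this value by a power of $x_\beta$. ∎

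**Lemma 6.** *(a) Suppose $X$ is regular and fix a frame. There is $\nu\in X$, with $\langle\nu,\beta^\vee\rangle>0$ for all positive unbounded $\beta$, having the following property. Given $\lambda\in X$ and $d\ge0$, for all large $n$ the weight $\lambda+n\nu$ is typical, and $M(\lambda+n\nu)\to L(\lambda+n\nu)$ is injective in depths at most $d$.*

*(b) If $\mathbb K$ is not algebraic over a finite field, then a typical weight exists after enlarging $X$.*

*Proof.* The $s_\beta$ generate a finite group. Choose an invariant positive definite rational form on $Q$. Each $\beta^\vee$ is a positive multiple of the scalar product with $\beta$. A multiple $\nu_0\in Q$ of the vector representing the height function therefore satisfies $\langle\nu_0,\beta^\vee\rangle>0$ for all positive unbounded $\beta$.

(a) For each root $\beta$, the condition that $\chi(\beta,\nu)$ have finite order defines a proper subspace of $X\otimes\mathbb Q$. Choose $\nu_1\in X$ outside these subspaces. For large $r$, the weight $\nu=\nu_1+r\nu_0$ is still outside them and has the required positivity.

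Now $\xi_{\lambda+n\nu}(\beta)=\xi_\lambda(\beta)\chi(\beta,\nu)^{2n}$ takes each value at most once as $n$ varies. For positive unbounded $\beta$, it is a power of $x_\beta$ whose exponent tends to $+\infty$. This proves typicality, and (F3) proves injectivity.

(b) If $\chi(\beta,Q)$ is torsion, then $\beta$ is orthogonal to every unbounded root, so it is not in their span. Choose $\theta:Q\to\mathbb Z$ vanishing on all unbounded roots and on no such $\beta$. Choose $y\in\mathbb K^\times$ of infinite order, and adjoin a free generator $\eta$ to $X$ with $\chi(\gamma,\eta)=y^{\theta(\gamma)}$. The subgroup $Q\oplus\mathbb Z\eta$ is regular, so (a) applies. ∎

**Lemma 7.** *If $\lambda$ is typical, then $L(\lambda)$ is finite-dimensional, and $M(\lambda)$ has a largest finite-dimensional quotient.*

*Proof.* Let $V$ be either $L(\lambda)$ or a nonzero finite-dimensional quotient of $M(\lambda)$. Let $w$ be its highest weight vector and $\beta$ a simple root. Put $t=b$ if $\beta$ is bounded. Otherwise define $t\ge1$ by $\xi_\lambda(\beta)=x^t$.

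We claim that $F^tw=0$. This is clear in the bounded case. In the unbounded case, (1) shows that $F^tw$ is singular, so it vanishes if $V$ is simple. If it were nonzero, (1) would also give $F^nw\neq0$ for all $n\ge t$, which is impossible if $V$ is finite-dimensional.

By (1) and typicality, $E^{t-1}F^{t-1}w$ is a nonzero multiple of $w$. Thus $F^{t-1}w$ generates $V$. It is killed by $E_i'=FK$, and by the other $E'_j$ for weight reasons. So $V$ has highest weight $\lambda'=\lambda-(t-1)\beta$ in the reflected frame. Lemma 5 gives
$$\xi'_{\lambda'}=\begin{cases}\xi_\lambda&\text{if $\beta$ is bounded},\\ \xi_\lambda\circ s_\beta&\text{if $\beta$ is unbounded}.\end{cases}\tag{4}$$
Hence $\lambda'$ is typical for the reflected frame.

Repeat this along a gallery. We find that $V$ is also a lowest weight module, with lowest weight depending only on $\lambda$. Its dimension is therefore finite and bounded in terms of $\lambda$. Both assertions follow. ∎

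## 4. The extremal projector

Versions of the next lemma are known; compare [Lu, §37.3] and [FTWY, Proposition 3.12].

**Lemma 8.** *Let $\beta$ be a bounded simple root of a frame. Let $\Delta$ and $\Delta'$ be the coproducts before and after reflection. Put*
$$Y=K^{-1}E\otimes FK,\qquad \Theta=\sum_{n=0}^{b-1}\frac{(-Y)^n}{(n)_x!}.$$
*Then $\Theta\Delta(u)=\Delta'(u)\Theta$ for all $u\in U$.*

*Proof.* This is clear for $u=K_\gamma$.

For $u=E$, we have $\Delta'(E)=K\otimes E+E\otimes K^2$ and $Y^n=K^{-n}E^n\otimes F^nK^n$. By (1),
$$Y^n\Delta(E)-\Delta'(E)Y^n=T_n+(n)_xT_{n-1},\qquad T_n=K^{-n}E^{n+1}\otimes F^nK^n(1-x^{-n}K^2).$$
The resulting sum telescopes to zero, since $T_{b-1}=0$.

Next take $u=E'_j=E_{j,m}$. Put
$$Z_r=E^rK^{m-r}K_{\gamma_j}\otimes E_{j,m-r},\qquad d_r=(m-r)_x(1-x^{m-r-1}a^2).$$
Induction on the recursion for $E_{j,n}$ gives the standard identities (see [H, §4])
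$$[E_{j,n},F]=(n)_x(x^{n-1}a^2-1)K^{-1}E_{j,n-1},$$
$$\Delta(u)=u\otimes1+\sum_{r=0}^m\frac{d_0\cdots d_{r-1}}{(r)_x!}Z_r.$$
The first identity implies $Z_rY=x^rYZ_r-d_rZ_{r+1}$, where $Z_{m+1}=0$. By the Gaussian Pascal rule,
$$Z_0Y^n=\sum_r(-1)^r\binom nr_xd_0\cdots d_{r-1}\,Y^{n-r}Z_r.$$
Since $Y^sZ_r=0$ for $s+r\ge b$, it follows that $Z_0\Theta=\Theta(\Delta(u)-u\otimes1)$. Also $u\otimes1$ commutes with $Y$, because $E_{j,m+1}=0$. As $\Delta'(u)=u\otimes1+Z_0$, the assertion holds for $u$.

Finally, the automorphism $\omega$ of the given frame exchanges $E'_j$ and $F'_j$ up to scalars, for every $j$. The map $\sigma=\mathrm{flip}\circ(\omega\otimes\omega)$ therefore satisfies $\sigma\Delta=\Delta\omega$ and $\sigma\Delta'=\Delta'\omega$. It fixes $Y$. Applying $\sigma$ proves the assertion for $F$ and the $F'_j$. ∎

**Proposition 9.** *For $V\in\mathcal C$ and $\lambda\in X$, the operator $B_N(z)\cdots B_1(z)$ on $V_\lambda$, viewed as a rational function of the $z(\alpha_i)$, is independent of the gallery.*

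*Proof.* **Step 1: all roots are bounded.** Adjoin indeterminates $\tau_i$ to $\mathbb K$, and a free generator $\mu$ to $X$ with $\chi(\alpha_i,\mu)=\tau_i$. It suffices to treat $z=\xi_\mu^{-1}$, whose coordinates are algebraically independent.

The weights $\mu$ and $\mu+\lambda$ are typical. By (F3) and Lemma 7, the modules $W=M(\mu)$ and $\widetilde W=M(\mu+\lambda)$ are simple and finite-dimensional. In particular, $U^-$ is finite-dimensional. Let $w_0,\tilde w_0$ be the highest weight vectors.

Being simple, $W$ is isomorphic to its contragredient, so it is coinduced from the one-dimensional $U^-U^0$-module $\mathbb K_\mu$. Also $\widetilde W$ is free of rank one over $U^-$. Frobenius reciprocity and the tensor identity give, for degree-preserving maps,
$$\operatorname{Hom}_U(\widetilde W,W\otimes V)\cong\operatorname{Hom}_{U^-U^0}(\widetilde W,\mathbb K_\mu\otimes V)\cong V_\lambda.$$
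Thus each $v\in V_\lambda$ determines a unique morphism $\Phi$ with $(w_0^*\otimes1)\Phi(\tilde w_0)=v$.

Along a gallery, put $w_k=f_k^{b_{\beta_k}-1}w_{k-1}$, and define $\tilde w_k$ in the same way. These are highest weight vectors for frame $k$. Let $w_k^*$ be the coordinate functional of the weight space spanned by $w_k$. Let $\Theta_k$ be the element of Lemma 8 for the $k$th reflection. Then $\Phi_k=\Theta_k\cdots\Theta_1\Phi$ is a morphism for the coproduct of frame $k$. Put
$$v_k=(w_k^*\otimes1)\Phi_k(\tilde w_k)\in V_\lambda.$$

We compute $v_k$ from $v_{k-1}$. Abbreviate $e=e_k$, $f=f_k$, $\beta=\beta_k$ and $\ell=\chi(\beta,\lambda)$. Write $Kw_{k-1}=\kappa w_{k-1}$. By (4), $\kappa^{-2}=z(\beta)x$.

Let $\sum_{n<b}f^nw_{k-1}\otimes u_n$ be the part of $\Phi_{k-1}(\tilde w_{k-1})$ whose first factor lies in the $\beta$-string through $w_{k-1}$. It is killed by $e\otimes1+K\otimes e$, and $u_0=v_{k-1}$. By (1),
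$$u_n=\frac{(-1)^n\,e^nv_{k-1}}{(n)_x!\,(z(\beta)x;x)_n}.$$
The coproduct of $f^{b-1}$ in frame $k-1$ is
$$\sum_n\binom{b-1}{n}_xf^{b-1-n}\otimes f^nK^{n+1-b},\qquad\text{where}\quad \binom{b-1}n_x=(-1)^nx^{-n(n+1)/2}.$$
For weight reasons $w_k^*e=0$, so $(w_k^*\otimes1)\Theta_k=w_k^*\otimes1$. Taking the coefficient of $w_k$ and using $Ku_n=\ell x^nu_n$, we obtain
$$v_k=\ell^{1-b}B_k(z)v_{k-1}.\tag{5}$$

The vectors $w_N,\tilde w_N$ span the lowest weight spaces. Hence $w_N^*e_k=0$ for all $k$, and
$$v_N=(w_N^*\otimes1)\Phi(\tilde w_N).$$
This expression depends on the gallery only through the normalizations of $w_N$ and $\tilde w_N$. By (5), the products for two galleries differ by a scalar independent of $V$ and $v$. Take $V=L(\lambda)$ and let $v$ be its highest weight vector. Every $B_k(z)$ fixes $v$, so the scalar is $1$.

**Step 2: reduction to finite fields.** Let $d=\dim V\geq 1$. We may assume that $X$ is finitely generated. Choose a weight basis of $V$, and a finitely generated subring $D\subset\mathbb K$ containing the values of $\chi$ and the matrix entries of the $E_i,F_i$. Enlarge $D$ by inverting the following finitely many elements:

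* the factors $(s+1)_x(1-x^sa^2)$ for $s<m_{ij}$, in all frames;
* the nonzero elements $1-x_\beta^n$, for all roots $\beta$ and $1\le n\le d$;
* a nonzero minor of maximal size of the Drinfeld pairing, in each degree of height less than $d$.

Reduce modulo any maximal ideal $\mathfrak m$ of $D$. The integers $m_{ij}$, and hence the roots and galleries, are unchanged. We still have $x_\beta\ne1$, and the formulas in (F1) commute with reduction.

The reduced Nichols relations of height less than $d$ are reductions of relations over $D$. All words of length at least $d$ in the $E_i$, or in the $F_i$, act by zero. So the reduction of $V$ is a weight module for the reduced bicharacter. The numbers $\min(b_\beta,d)$ are unchanged, so the operators (2) also commute with reduction.

The field $D/\mathfrak m$ is finite, so all roots become bounded and Step 1 applies. After clearing denominators, the difference between the products for two galleries is a polynomial in the $z(\alpha_i)$ whose matrix coefficients lie in every maximal ideal of $D$. A finitely generated domain has zero Jacobson radical, so this difference vanishes. ∎

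**Proposition 10.** *Let $\lambda$ be typical and $V\in\mathcal C$. Then $\pi_\lambda$ kills $\sum_iF_iV$ and is a projection onto the space $V_\lambda^{\mathrm{sing}}$ of singular vectors of weight $\lambda$.*

*Proof.* Fix $i$. By Proposition 9, we may use a gallery with $\beta_1=\alpha_i$. Write $B_1(\xi_\lambda)=\sum c_nF^nE^n1_\lambda$ and $\ell=\chi(\alpha_i,\lambda)$. Since $\xi_\lambda(\alpha_i)=x\ell^2$, formula (2) gives
$$c_n(n)_x(\ell x-\ell^{-1}x^{-n})=-c_{n-1}\qquad(0<n<b).$$
For $v\in V_{\lambda+\alpha_i}$, equation (1) now gives
$$B_1(\xi_\lambda)Fv=\sum_{0\le n<b}c_nF^{n+1}E^nv-\sum_{0<n<b}c_{n-1}F^nE^{n-1}v=0.$$
When $b$ is finite, the last equality uses $F^b=0$. Thus $\pi_\lambda F_i=0$ for all $i$.

By degree and triangular decomposition, $e_k\in\sum_iUE_i$ and $f_k\in\sum_iF_iU$. Hence $\pi_\lambda$ fixes $V^{\mathrm{sing}}_\lambda$, and $(\pi_\lambda-1)V_\lambda\subset\sum_iF_iV$. On $V_\lambda$, it is therefore a projection with kernel $V_\lambda\cap\sum_iF_iV$, and its image contains $V_\lambda^{\mathrm{sing}}$. In particular,
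$$\dim V_\lambda^{\mathrm{sing}}\le\dim\Bigl(V\big/\sum_iF_iV\Bigr)_\lambda.$$
The same inequality for the contragredient module is the reverse inequality for $V$. So the image is exactly $V_\lambda^{\mathrm{sing}}$. ∎

## 5. Proof of Theorem 3

By Lemma 6, we may enlarge $X$ so that a typical weight exists. Fix any typical $\lambda$. Let $P\ne0$ be the largest finite-dimensional quotient of $M(\lambda)$, with highest weight vector $w$. By Proposition 10,
$$\operatorname{Hom}_{\mathcal C}(P,V)=\pi_\lambda V.$$
This functor is exact, so $P$ is projective. Also $\operatorname{End}_{\mathcal C}(P)=\mathbb K$.

**Construction.** Choose a basis $w_j=y_jw$ of $P$ with $y_j\in U^-$ homogeneous. The antipode satisfies $S^2(u)=\rho(\deg u)^{-1}u$. Consequently,
$$\iota=\sum_j\rho(\deg y_j)\,w_j^*\otimes w_j\in P^*\otimes P$$
is invariant. Evaluation $\mathrm{ev}:P^*\otimes P\to\mathbb K$ is a morphism. Every morphism $\phi:P\to P\otimes V$ thus gives an invariant vector
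$$\operatorname{tr}\phi=(\mathrm{ev}\otimes1)(1\otimes\phi)(\iota)\in V.$$
For $v\in V$, let $\phi_v$ be the morphism with $\phi_v(w)=\pi_\lambda(w\otimes v)$. Set
$$\Gamma_V(v)=\operatorname{tr}\phi_v=\sum_j\rho(\deg y_j)\,(w_j^*\otimes1)\,y_j\pi_\lambda(w\otimes v).$$
These operators commute with morphisms and take values in the invariants. They define a left integral, given by (3) with $P$ in place of $L(\lambda)$.

**Nonvanishing.** The identity $F_iu\otimes K_{\alpha_i}^{-1}v=F_i(u\otimes v)-u\otimes F_iv$ and induction on depth give
$$P\otimes V=w\otimes V+\sum_iF_i(P\otimes V).$$
By Proposition 10, every morphism $P\to P\otimes V$ is therefore of the form $\phi_v$.

Take $V=P^*\otimes P$ and $\phi(u)=\sum_jw_j\otimes w_j^*\otimes u$. Then $\operatorname{tr}\phi=\iota\ne0$, so $\Gamma_V\ne0$. All weights of this $V$ lie in $Q$. The integral is therefore nonzero on the original $\mathcal O$, even if $X$ was enlarged.

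**Two-sidedness.** The operator $\Gamma$ vanishes outside weight zero. The operators $\Gamma E_i$ and $\Gamma F_i$ are left integrals that vanish on weight zero. By (I1), they are zero. Hence $\Gamma$ is also a right integral.

**Simplicity of $P$.** Since $\operatorname{End}_{\mathcal C}(P)=\mathbb K$, the invariant functionals on $P^*\otimes P$ are the multiples of $\mathrm{ev}$. Thus $\Gamma$ acts on this module by $u\mapsto c\,\mathrm{ev}(u)\iota$, with $c\neq0$.

Let $P'\subset P$ be a nonzero submodule. Then $P^*\otimes P'$ is $\Gamma$-stable and $\mathrm{ev}$ does not vanish on it. It therefore contains $\iota$, which forces $P'=P$. So $P=L(\lambda)$. ∎

## 6. Proofs of Theorems 4 and 1

Put $\mathcal O_R=\{a\in\mathcal O:a(\dot U_R)\subset R\}$. By (L3) it is a subring. It is stable under left and right translations by $\dot U_R$. By (L1), each weight vector of a module in $\mathcal C$ generates a $\dot U_R$-module that is finitely generated over $R$. Hence $\mathbb K\mathcal O_R=\mathcal O$.

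The following lemma adapts an argument of [Lu, §23.3].

**Lemma 11.** *Reduction induces an isomorphism $\mathcal O_R/h\mathcal O_R\cong\mathcal O_\Bbbk$.*

*Proof.* The kernel of $\mathcal O_R\to\dot U_\Bbbk^*$ is $h\mathcal O_R$ by definition. The translates of any $a\in\mathcal O_R$ span a finitely generated $R$-module, so its reduction lies in $\mathcal O_\Bbbk$.

For surjectivity, let $v$ be a vector of weight $\lambda$ in a finite-dimensional $\dot U_\Bbbk$-module. Take $\nu$ as in Lemma 6 and $n$ large. Let $M=M(\lambda+n\nu)$, with generator $m$. Let $M'$ be the $\omega$-twist of $M(n\nu)$, with lowest weight generator $m'$.

Their simple quotients $L,L'$ are finite-dimensional. Let $w,w'$ be the images of $m,m'$, and let $J^-\subset U_R^-$ and $J^+\subset U_R^+$ be the respective annihilators. By Lemma 6, for large $n$ both $J^\pm$ are concentrated in degrees so large that they kill $v$.

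Put $M_R=U_R^-m$ and $M_R'=U_R^+m'$; these are $\dot U_R$-stable. For homogeneous $u^\pm\in U^\pm$, the coproduct formulas give
$$u^-(a'\otimes m)=a'\otimes u^-m+(\text{terms of smaller depth in the second factor}),$$
$$u^+(m'\otimes a)=u^+m'\otimes a+(\text{terms of smaller depth in the first factor}).$$
The extra terms vanish when $a'=m'$ and $a=m$, respectively. It follows that $u\mapsto u(m'\otimes m)$ is injective on $\dot U1_\lambda$. Using (L3) and induction on depth, we also get
$$J^+m'\otimes M_R=U_R^-J^+(m'\otimes m),\qquad M_R'\otimes J^-m=U_R^+J^-(m'\otimes m).$$

The sum of these two modules is the kernel of $M_R'\otimes M_R\to L'\otimes L$. So the annihilator of $w'\otimes w$ in $\dot U_R1_\lambda$ is $(U_R^-J^++U_R^+J^-)1_\lambda$, and this kills $v$.

Thus $\dot U_Rv$ is a quotient of the finite free $R$-module $\dot U_R(w'\otimes w)$. Every $\Bbbk$-valued functional on the latter lifts to an $R$-valued one. Hence every matrix coefficient of $v$ lifts to $\mathcal O_R$. ∎

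### Existence in Theorem 4

Let $\beta$ be unbounded and $x=x_\beta$. Under the stated hypothesis,
$$\sup_{n\ge1}\operatorname{val}(1-x^n)<\infty.\tag{6}$$
Indeed, if the reduction of $x$ has infinite order, all these elements are units. Otherwise it has finite order $r$, and $\operatorname{char}\Bbbk=0$. Then $1-x^n$ is a unit unless $r\mid n$. Moreover, $1-x^r\neq0$ in $R$, and $(1-x^{rs})/(1-x^r)$ reduces to $s\ne0$.

Choose a typical $\lambda\in X$ by Lemma 6. If $\beta_k$ is unbounded, write $\xi_\lambda(\beta_k)=x^t$ with $t\ge1$. Since $(x;x)_t(x^{t+1};x)_n=(x;x)_n(x^{n+1};x)_t$, formula (2) becomes
$$B_k(\xi_\lambda)=\sum_{n\ge0}\chi(\beta_k,\lambda)^nx^{n(n+1)/2}\,\frac{(x;x)_t}{(x^{n+1};x)_t}\;f_k^{(n)}e_k^{(n)}1_\lambda.\tag{7}$$
The elements $f_k^{(n)}e_k^{(n)}1_\lambda$ lie in $\dot U_R$ by (L2). The denominator in (7) has exactly $t$ factors, independently of $n$. By (6), the valuations of the coefficients are bounded below. If $\beta_k$ is bounded, then $B_k(\xi_\lambda)$ is a single element of $\dot U=\mathbb K\dot U_R$.

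Hence a fixed power of $h$ turns each $y_j\pi_\lambda$ into a sum of elements of $\dot U_R$ that is finite on each module. A fixed power of $h$ also moves all $t_j$ into $\mathcal O_R$. Formula (3) shows that $\int(\mathcal O_R)\subset h^{-C}R$ for some $C$.

This image is nonzero, because $\mathbb K\mathcal O_R=\mathcal O$. Rescale so that $\int(\mathcal O_R)=R$. By Lemma 11, the reduction is a nonzero functional on $\mathcal O_\Bbbk$. It is invariant under left and right translations, so it is a two-sided integral.

### Nonexistence in Theorem 4

Suppose that $\operatorname{char}\Bbbk=p>0$, and that for some unbounded root $\beta$ the reduction of $x=x_\beta$ has finite order $r$. Work in a frame where $\beta$ is simple, and fix $s\ge1$. By Lemma 6, there is a typical weight $\mu=n\nu$ such that $m=\langle\mu,\beta^\vee\rangle$ is a positive multiple of $rp^s$.

Let $w$ be the highest weight vector of $L(\mu)$, and put $V=\dot U_Rw\otimes_R\Bbbk$. This finite-dimensional module is generated by its one-dimensional highest weight space, so it has a unique maximal submodule.

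By (L1) and (L2), its top $\beta$-string has basis $v_j=F^{(j)}w$, $0\le j\le m$. By (1), up to units,
$$F^{(n)}v_j=\binom{j+n}{n}_xv_{j+n},\qquad E^{(n)}v_j=\binom{m-j+n}{n}_xv_{j-n}.$$
The Gaussian and ordinary Lucas theorems show that $\binom an_x$ vanishes in $\Bbbk$ whenever $rp^t\mid a$ and $rp^t\nmid n$. For $0\le t\le s$, the space
$$N_t=\operatorname{span}\{v_j:rp^t\nmid j\}$$
is therefore stable under all $E^{(n)}$ and $F^{(n)}$. By (L1) and (L2), the submodule generated by $N_t$ meets the top string exactly in $N_t$.

Since $N_0\subsetneq\dots\subsetneq N_s$, the module $V$ has length at least $s$. Its dual has simple socle, and so embeds in an indecomposable injective $\mathcal O_\Bbbk$-comodule. As $s$ is arbitrary, (I2) shows that $\mathcal O_\Bbbk$ has no nonzero integral. This proves Theorem 4. ∎

### Proof of Theorem 1

Choose a complete discrete valuation ring $R$ of characteristic zero with residue field $\Bbbk$, namely $\Bbbk[[h]]$ or a Cohen ring. Each residue class is uncountable, so $\zeta$ has a lift $q\in R^\times$ that is transcendental over $\mathbb Q$.

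By [FTWY, Theorem A(1),(2)], each simple system of $\mathfrak g$ has a modified integral form over $\mathbb Z[v^{\pm1}]$. This form has a triangular decomposition and PBW bases of divided powers, and its coproduct and antipode are integral. At a nonisotropic simple root, the divided powers are those of (L2), up to units. By [FTWY, Theorem B(1),(3)], the reflections (F1) identify these forms after diagonal rescaling of the generators. Such rescaling does not affect (L1) or (L2).

Base change along $v\mapsto q$, followed by the bosonization of §2.3, thus gives a Lusztig form. Its algebra $\mathcal O_\Bbbk$ is the bosonization of $\mathcal A_\zeta$.

Each listed $\mathfrak g$ has a nonisotropic root. For every such root, $x_\beta$ reduces to $\pm\zeta^{(\beta,\beta)}$ with $(\beta,\beta)\ne0$. This is a root of unity exactly when $\zeta$ is one. Theorem 4 now gives the result. ∎

## 7. Proof of Theorem 2

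Put $R_n=R/h^nR$, $H_n=H/h^nH$ and $\Bbbk=R_1$. A left integral on $H_n$ is a left comodule map $H_n\to R_n$. Let $\phi_1\ne0$ be an integral on $H_1$. It is homogeneous by (I1); if it is odd, reverse the parity of all the targets.

Suppose that $\phi_1$ has been lifted to $\phi_n:H_n\to R_n$. Pull back the sequence $0\to\Bbbk\to R_{n+1}\to R_n\to0$ along $H_{n+1}\to H_n\to R_n$. This gives an exact sequence of $H_{n+1}$-supercomodules
$$0\to\Bbbk\to Z\to H_{n+1}\to0.\tag{8}$$
Since $H_{n+1}$ is free over $R_{n+1}$, the sequence remains exact modulo $h$.

The regular $H_1$-supercomodule is injective, hence projective by (I2). So the reduction of (8) splits. The resulting retraction $Z\to Z/hZ\to\Bbbk$ splits (8) itself. A section of (8), followed by $Z\to R_{n+1}$, is an integral $\phi_{n+1}$ lifting $\phi_n$.

In the limit we obtain $\hat\phi:H\to\hat R$, which satisfies the integral identity modulo every power of $h$. This proves the assertion for formal deformations.

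Now let $H$ be free over $R$. In a basis of $H$, the integral identity is a system of linear equations over $R$, each involving finitely many values of the functional. Thus $\hat\phi$ satisfies it exactly. After multiplying by a unit, we may assume that $\hat\phi(a)=1$ for some $a\in H$.

Let $\mathbb K\subset\hat{\mathbb K}$ be the fraction fields of $R$ and $\hat R$, and choose a $\mathbb K$-linear projection $\sigma:\hat{\mathbb K}\to\mathbb K$. Then $\sigma\circ\hat\phi$ satisfies the same equations and takes the value $1$ at $a$. By (I1) over $\hat{\mathbb K}$, it equals $\hat\phi$. So $\hat\phi$ takes values in $\mathbb K\cap\hat R=R$. Multiplying by a unit of $R$ gives a lift of $\phi_1$. ∎
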